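# Universality of the Gromov–Hausdorff Distance via Nonexpansive Borel Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Isometry of Polish metric spaces is as complex as any orbit equivalence relation of a Polish group action. In the quantitative version of the theory, isometry is replaced by the Gromov–Hausdorff distance, and orbit equivalence relations by *orbit pseudometrics* $\inf_g d(gx,y)$ for an invariant pseudometric $d$. We determine whether universality survives for the two classes of orbit pseudometrics that have been proposed. If $d$ is lower semicontinuous, we show that the orbit pseudometric is Borel reducible to the Gromov–Hausdorff distance, which answers a question of Kurka. The reduction preserves all distances exactly, and the action need only be Borel. For the *CTR* orbit pseudometrics of Cúth, Doucha and Kurka, where $d$ is a complete metric refining the topology, we show that the Gromov–Hausdorff distance is not universal, by a counterexample built from the Hawaiian earring group. We prove that this class nevertheless has a universal element. Both positive results rest on representing $d$ by countably many nonexpansive Borel functions.

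## 1. Introduction

Classification problems in analysis and geometry are commonly compared by Borel reducibility, and many of them are orbit equivalence relations of Polish group actions. Two basic theorems describe the top of this class: there is a universal orbit equivalence relation [BK96], and isometry of Polish metric spaces is bireducible with it [GK03, Cle12]. For metric objects, one often wants to know how far two of them are from being isomorphic. The answer is then given by a pseudometric, such as the Gromov–Hausdorff, Banach–Mazur or Kadets distance.

Cúth, Doucha and Kurka [CDK23, CDK22] have extended Borel reducibility to pseudometrics by requiring reductions to be uniformly continuous in both directions. They show that the three distances just named are bireducible in this sense. Their counterpart of an orbit equivalence relation is an *orbit pseudometric*
$$\rho_{G,d}(x,y)=\inf_{g\in G}d(gx,y),$$
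where a Polish group $G$ acts on a Polish space by isometries of a pseudometric $d$. Some condition on $d$ is needed, since otherwise every analytic pseudometric has this form with $G$ trivial. Two conditions have been studied. One asks that $d$ be lower semicontinuous. The other asks that $d$ be a complete metric refining the topology, and defines the *CTR* orbit pseudometrics. The Gromov–Hausdorff distance $\rho_{GH}$ is bireducible with a member of both classes, so one is led to ask whether the two basic theorems carry over.

The best result so far is due to Kurka [Kur22, Theorem 1.1]. He reduces $\rho_{G,d}$ to $\rho_{GH}$ when the action is continuous and $d$ is a supremum of continuous pseudometrics. He shows that a lower semicontinuous $d$ need not be such a supremum, and asks whether this requirement can be removed [Kur22, Question 4.1]. We show that it can (Theorem 5.1). Moreover, we need only a Borel action, and we obtain a Borel map $f$ with
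$$\rho_{GH}(f(x),f(y))=\rho_{G,d}(x,y)\qquad\text{for all }x,y,$$
including large and infinite distances. For instance, the Banach–Mazur distance of two separable Banach spaces equals the Gromov–Hausdorff distance of two countable metric spaces assigned to them in a Borel way.

For CTR orbit pseudometrics, the two basic theorems have different fates. We construct a Borel complete ultrametric, refining the topology of a compact group, that is not reducible to $\rho_{GH}$ (Theorem 6.4). Thus $\rho_{GH}$ is not universal in this class, even among the members with trivial group. On the other hand, a universal CTR orbit pseudometric does exist (Theorem 7.1). To our knowledge, both questions were open.

**Organization.** Section 2 fixes notation and collects the standard results that we use. In Section 3 we construct nonexpansive Borel functions, and in Section 4 we assemble them into an equivariant map to a compact space. The exact reduction to $\rho_{GH}$ is given in Section 5. Section 6 contains the counterexample, and Section 7 the universal CTR orbit pseudometric.

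**Related Work.** The descriptive set theory of $\rho_{GH}$ was taken up by Ben Yaacov, Doucha, Nies and Tsankov [BDNT17]. A universal *analytic* pseudometric is constructed in [CDK23] by closing the sections of a universal analytic set under the triangle inequality. Section 7 follows this plan but must also close under limits. For this we use coanalytic ranks, which also appear in Hjorth's construction of a universal coanalytic equivalence relation [Hjo96]. Fukano [Fuk26] embeds all extended metric spaces isometrically into the Gromov–Hausdorff class, where spaces of any cardinality are allowed. Our spaces are countable and our embeddings are Borel.

Several of our tools adapt known constructions. Lemma 3.1 is a quantitative form of the separation theorem for invariant analytic sets. It iterates McShane's extension formula [McS34], in the truncated form that Wild and Schröder call the nonexpansive companion [WS22]. Spaces of Lipschitz functions on a group serve as universal $G$-spaces in [Hjo99], and real-valued Vaught transforms of the kind used in Section 4 appear in [CL16]. Recovering a Polish group from a structure on its left completion goes back to [GK03, Mel10]. Finally, composing ever smaller group elements is the mechanism behind the theorem of Kechris and Louveau on $E_1$ [KL97] and its extension in [CDK23]. In Section 6 we insert the new elements in the middle of the product, so that the limit is indexed by a dense order.

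## 2. Preliminaries

We write $\mathbb N=\{1,2,\dots\}$, $\mathcal N=\mathbb N^{\mathbb N}$, and $s\ominus t=\max(s-t,0)$.

**Pseudometrics and Reductions.** Pseudometrics and metrics take values in $[0,\infty]$, except for the metric spaces compared by $\rho_{GH}$. A pseudometric $d$ on a Polish space $X$ is *analytic* if the sets $\{d<r\}\subseteq X^2$ are analytic for all $r>0$. A function $\varphi\colon X\to\mathbb R$ is *nonexpansive* if $|\varphi(x)-\varphi(y)|\le d(x,y)$ for all $x,y$.

Let $\rho$ and $\rho'$ be analytic pseudometrics on $X$ and $X'$. A Borel map $f\colon X\to X'$ is an *isometric reduction* if $\rho'(f(x),f(y))=\rho(x,y)$ for all $x,y$. It is a *uniform reduction* (a Borel-uniformly continuous reduction in [CDK23]) if for every $\varepsilon>0$ there is $\eta>0$ such that, for all $x,y$,
$$\rho(x,y)<\eta\Rightarrow\rho'(f(x),f(y))<\varepsilon
\quad\text{and}\quad
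\rho'(f(x),f(y))<\eta\Rightarrow\rho(x,y)<\varepsilon .$$
Replacing $\rho$ by $\min(1,\rho)$ does not affect uniform reducibility.

**Orbit Pseudometrics.** Let a Polish group $G$ act in a Borel way on a Polish space $X$, and let $d$ be an analytic pseudometric with $d(gx,gy)=d(x,y)$. Then $\rho_{G,d}$ is an analytic pseudometric. We call it

- *LSC* if $d$ is lower semicontinuous on $X^2$;
- *CTR* if the action is continuous and $d$ is a complete metric whose topology refines that of $X$.

**The Gromov–Hausdorff Distance.** Let $\mathcal M\subseteq\mathbb R^{\mathbb N\times\mathbb N}$ be the Polish space of metrics on $\mathbb N$, which code their completions. A *correspondence* between metric spaces $M,M'$ is a relation $R\subseteq M\times M'$ that projects onto both factors. Its *distortion* is the supremum of $|d_M(p,q)-d_{M'}(p',q')|$ over $(p,p'),(q,q')\in R$. The distance $\rho_{GH}(M,M')$ is half the infimum of the distortions of all correspondences [BBI01, Theorem 7.3.25]. The following is a variant of a result in [CDK23].

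**Lemma 2.1.** *The distance $\rho_{GH}$ is isometrically reducible to an orbit pseudometric that is both LSC and CTR.*

*Proof.* Let $I=\mathbb N\times\mathbb N$. The group $\mathrm{Sym}(I)$ acts continuously on $\mathbb R^{I\times I}$, and the supremum metric is invariant, lower semicontinuous, complete, and refines the topology. Send $m\in\mathcal M$ to $\tilde m((i,i'),(j,j'))=m(i,j)/2$.

A permutation $\pi$ of $I$ induces a correspondence on $\mathbb N$ by passing to first coordinates. The supremum distance of $\pi\tilde m_1$ and $\tilde m_2$ is half the distortion of this correspondence. Every correspondence $R$ arises in this way, because both projections $R\times\mathbb N\to\mathbb N$ have countably infinite fibres. ∎

**Descriptive Set Theory.** We use the following results, numbered as in [Kec95].

- Disjoint analytic sets are separated by a Borel set (Lusin, 14.7). Analytic sets $A_n$ with empty intersection have Borel supersets $B_n$ with empty intersection (Novikov, 28.5).
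- Injective Borel images of Borel sets are Borel (15.1). Isomorphism classes of countable structures are Borel (16.6).
- If $B\subseteq X\times Y$ is Borel, then so is the set of $x$ for which the section $B_x$ is comeagre (16.1). If all sections are nonempty, then $B$ contains the graph of a universally measurable function (18.1, 21.10).
- For Polish $\Omega$, some analytic $U\subseteq\mathcal N\times\Omega$ has all analytic subsets of $\Omega$ among its sections (14.2).
- For every analytic subset $U$ of a Polish space $P$ there is a map $\mathrm{rk}\colon P\to\omega_1+1$ such that $U=\{\mathrm{rk}=\omega_1\}$ and the relation $\mathrm{rk}(p)\le\mathrm{rk}(p')$ is analytic. This is a coanalytic rank on $P\setminus U$, extended by $\omega_1$ (34.4).
- Some Polish group contains a copy of every Polish group as a closed subgroup (Uspenskij, 9.18).

Every Polish group has a compatible left-invariant metric $\delta$, and $\delta(g,h)+\delta(g^{-1},h^{-1})$ is then a complete compatible metric [BK96, Corollary 1.2.2].

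## 3. Nonexpansive Borel Functions

The functions $d(-,x)$ determine $d$, but there are uncountably many of them. We need a countable family, and its members must be Borel. The next lemma provides the supply.

**Lemma 3.1 (Nonexpansive separation).** *Let $d$ be an analytic pseudometric on a Polish space $X$, let $0<r<\infty$, and let $A,B\subseteq X$ be analytic with $d\ge r$ on $A\times B$. Then there is a nonexpansive Borel function $\varphi\colon X\to[0,r]$ that equals $0$ on $A$ and $r$ on $B$.*

*Proof.* The function $u(x)=\min(r,d(x,A))$ is nonexpansive and vanishes on $A$, and the sets $\{u<t\}$ are analytic. Call a function $l$ a *minorant* if $0\le l\le u$ and all sets $\{l>t\}$ are analytic. We make two observations.

First, for every minorant $l$ there is a Borel function $\psi$ with $l\le\psi\le u$. Indeed, for rational $t\ge0$ choose a Borel set $C_t$ that contains $\{l>t\}$ and is disjoint from $\{u<t\}$. Then put $\psi(x)=\sup(\{0\}\cup\{t\mid x\in C_t\})$.

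Second, let $\psi$ be Borel with $0\le\psi\le u$, and consider its companion
$$\psi^+(x)=\sup_{y\in X}\;\psi(y)\ominus d(x,y).$$
It is nonexpansive and satisfies $\psi\le\psi^+$. Since $u$ is nonexpansive, we also have $\psi^+\le u$. For $t\ge0$, we have $\psi^+(x)>t$ iff there are $y$ and a rational $q$ with $d(x,y)<q$ and $\psi(y)>t+q$. Hence $\psi^+$ is a minorant.

Starting from the minorant $r\cdot1_B$ and alternating the two steps, we obtain
$$r\cdot 1_B\le\psi_1\le\psi_1^+\le\psi_2\le\psi_2^+\le\dots\le u .$$
The function $\varphi=\sup_n\psi_n=\sup_n\psi_n^+$ is Borel by the first expression and nonexpansive by the second. It has the required values on $A$ and $B$. ∎

**Theorem 3.2.** *Let $d$ be an analytic pseudometric on a Polish space $X$.*

1. *If $d$ is lower semicontinuous, then there are bounded Borel functions $\varphi_n\colon X\to[0,\infty)$ with $d(x,y)=\sup_n|\varphi_n(x)-\varphi_n(y)|$.*
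2. *If $d$ is a metric refining the topology, then there are bounded nonexpansive Borel functions $\varphi_n\colon X\to[0,\infty)$ that separate points.*

*Proof.* Fix a countable base of $X$.

(1) Apply Lemma 3.1 to all triples $(U,V,r)$ where $U,V$ are basic open sets, $r>0$ is rational, and $d\ge r$ on $U\times V$. If $d(x,y)>r$, then lower semicontinuity gives such a triple with $x\in U$ and $y\in V$. The associated function differs by $r$ at $x$ and $y$.

(2) Let $U$ be a basic open set. The analytic sets $A_n=\{x\in U\mid d(x,X\setminus U)<1/n\}$ have empty intersection, because $U$ is $d$-open. Choose Borel sets $B_n\supseteq A_n$ with empty intersection, and apply Lemma 3.1 to $X\setminus U$, $U\setminus B_n$ and $r=1/n$. The resulting functions vanish outside $U$, and at each point of $U$ one of them is positive. Now let $U$ range over the base. ∎

## 4. The Lipschitz Representation

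We next make these functions compatible with a group action. Let $H$ be a Polish group with a compatible left-invariant metric $\delta$.

**Definition 4.1.** Let $L_k$ be the space of $k$-Lipschitz functions $(H,\delta)\to[0,k]$ under pointwise convergence. Put $Z_H=\prod_{n,k\in\mathbb N}L_k$, and define
$$(hz)_{n,k}(g)=z_{n,k}(h^{-1}g),\qquad
e(z,z')=\sup_{n,k,g}|z_{n,k}(g)-z'_{n,k}(g)| .$$

The space $Z_H$ is compact and metrizable, and the action of $H$ is continuous. The metric $e$ is invariant, lower semicontinuous and complete, and it refines the topology.

**Theorem 4.2.** *Let $G$ be a closed subgroup of $H$ acting in a Borel way on a Polish space $X$. Let $d$ be a $G$-invariant pseudometric on $X$, and let $\varphi_n\colon X\to[0,\infty)$ be bounded nonexpansive Borel functions. Then there is a Borel map $\Phi\colon X\to Z_H$ such that for all $x,y\in X$:*

1. *$\Phi(gx)=g\Phi(x)$ for $g\in G$;*
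2. *$e(\Phi(x),\Phi(y))\le d(x,y)$;*
3. *if $r\ge0$, and for every $g\in G$ there is $n$ with $|\varphi_n(gx)-\varphi_n(gy)|>r$, then $e(\Phi(x),\Phi(y))>r$;*
4. *$e(h\Phi(x),\Phi(y))\ge1$ for $h\in H\setminus G$.*

*Proof.* By adding a function to the sequence, we may assume that $\varphi_1$ is constantly $1$. For a bounded function $F$ on $G$, let $\sup^*_gF(g)$ be the least $t$ such that $F\le t$ on a comeagre subset of $G$. Put
$$\Phi(x)_{n,k}(h)={\sup_{g\in G}}^{*}\;\min(k,\varphi_n(g^{-1}x))\ominus k\,\delta(g,h).$$
The operation $\sup^*$ is monotone and commutes with adding constants. Hence $\Phi(x)_{n,k}\in L_k$. For the same reason (2) holds, since $|\varphi_n(g^{-1}x)-\varphi_n(g^{-1}y)|\le d(x,y)$. Each condition $\Phi(x)_{n,k}(h)\le t$ says that a section of a Borel set is comeagre, so $\Phi$ is Borel. Item (1) follows by a left translation of the variable $g$, using left invariance of $\delta$.

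For (3), consider the Borel sets
$$\{g\in G\mid\varphi_n(g^{-1}x)\ge t,\ \varphi_n(g^{-1}y)\le s\},$$
where $n\in\mathbb N$ and $s,t\ge0$ are rationals with $t-s>r$, together with the same sets for $x$ and $y$ interchanged. These countably many sets cover $G$. So one of them, say the one displayed, is comeagre in a nonempty open set $W\subseteq G$.

Pick $h\in W$, and pick $k\ge\sup\varphi_n$ so large that $k\,\delta(g,h)\ge\sup\varphi_n$ for all $g\in G\setminus W$. Then $\Phi(y)_{n,k}(h)\le s$. Every neighbourhood of $h$ in $W$ is nonmeagre, so $\Phi(x)_{n,k}(h)\ge t$. This proves (3).

For (4), note that $\Phi(x)_{1,k}(h)=1\ominus k\,\delta(G,h)$. If $h\notin G$ and $k$ is large, then $(h\Phi(x))_{1,k}(1)=0$, because $G$ is closed. On the other hand, $\Phi(y)_{1,k}(1)=1$. ∎

## 5. Orbit Pseudometrics as Gromov–Hausdorff Distances

We can now state the main positive result.

**Theorem 5.1.** *Every LSC orbit pseudometric is isometrically reducible to $\rho_{GH}$.*

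By the previous sections, the task is to reduce $\rho_{H,e}$. We first do this below a given scale $c>0$, and then combine the scales.

Let $H$ be a non-discrete Polish group, and let $D$ be a countable dense subgroup. Fix a sequence $(b_j,N_j)_{j\in\mathbb N}$ that lists every element of $D\times\mathbb N$ infinitely often. Fix also a sequence $(n_j,k_j,q_j)_{j\in\mathbb N}$ that lists every element of $\mathbb N\times\mathbb N\times\mathbb Q_{\ge0}$ infinitely often.

**Definition 5.2.** For $z\in Z_H$ and $g,g'\in H$, put
$$P^z_j(g)=\min\bigl(c,\;z_{n_j,k_j}(g)\ominus q_j\bigr),\qquad
R_i(g,g')=c\cdot\min\bigl(1,\;N_i\,\delta(gb_i,g')\bigr).$$
The space $M_c(z)$ consists of points $o_j$ for $j\in\mathbb N$ and points $(g,j)\in D\times\mathbb N$. Its distances are

- $6c$ between $o_j$ and $o_{j+1}$;
- $8c+P^z_j(g)$ between $o_j$ and $(g,j)$;
- $10c+R_i(g,g')$ between $(g,i)$ and $(g',j)$, for $i<j$;
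- $10c$ between all other pairs of distinct points.

All nonzero distances lie in $[6c,11c]$, so the triangle inequality holds.

**Lemma 5.3.** *If $\rho_{H,e}(z,z')<r<\infty$, then there is a bijection $M_c(z)\to M_c(z')$ of distortion at most $r$.*

*Proof.* Choose $u\in H$ and $\eta>0$ with $e(uz,z')+2\eta\le r$. For each $j$, choose an open neighbourhood $W_j$ of $1$ such that all $w\in W_j$ satisfy
$$k_j\,\delta(w,1)\le\eta,\qquad cN_j\,\delta(wb_j,b_j)\le\eta,\qquad cN_i\,\delta(w,1)\le\eta\quad(i<j).$$
As $H$ is not discrete, $D$ meets each of the sets $ugW_j$ and $u^{-1}gW_j^{-1}$ in an infinite set. A back-and-forth construction therefore gives a bijection $\pi_j\colon D\to D$ with $\pi_j(g)\in ugW_j$ for all $g$.

Map $o_j$ to itself and $(g,j)$ to $(\pi_j(g),j)$. Then
$$|P^{z'}_j(\pi_j(g))-P^z_j(g)|\le k_j\,\delta(\pi_j(g),ug)+e(uz,z')\le r .$$
Since $R_i(ug,ug')=R_i(g,g')$, we also have, for $i<j$,
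$$|R_i(\pi_i(g),\pi_j(g'))-R_i(g,g')|\le cN_i\bigl(\delta(\pi_i(g)b_i,ugb_i)+\delta(\pi_j(g'),ug')\bigr)\le2\eta\le r .$$
All other distances are preserved. ∎

**Lemma 5.4.** *If some correspondence between $M_c(z)$ and $M_c(z')$ has distortion $r<c$, then $\rho_{H,e}(z,z')\le r$.*

*Proof.* Distinct points have distance at least $6c$, so the correspondence is the graph of a bijection $\pi$. Both $\pi$ and $\pi^{-1}$ preserve the pairs at distance $6c$. These pairs form the one-sided infinite path $o_1,o_2,\dots$, so $\pi$ fixes every $o_j$. Among the remaining points, those of the form $(g,j)$ have distance at most $9c$ from $o_j$, and the others have distance $10c$. Hence $\pi(g,j)=(\pi_j(g),j)$ for bijections $\pi_j\colon D\to D$.

Since $R_i(g,gb_i)=0$ and $r<c$, we obtain
$$\delta\bigl(\pi_i(g)b_i,\;\pi_j(gb_i)\bigr)<1/N_i\qquad(g\in D,\ i<j).\tag{1}$$
Put $u_j=\pi_j(1)$. We show in three steps that $u_j$ converges in $H$.

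*(a) The sequence $(u_j)$ is $\delta$-Cauchy.* Apply (1) with $g=1$ and an index $i$ such that $b_i=1$ and $N_i$ is large.

*(b) For $b\in D$, we have $\delta(u_jb,\pi_j(b))\to0$.* Right multiplication by $b$ is uniformly continuous for $\delta$, so $(u_jb)$ is $\delta$-Cauchy. Given $\varepsilon>0$, choose $i$ such that $b_i=b$, $1/N_i<\varepsilon$, and $\delta(u_ib,u_jb)<\varepsilon$ for all $j>i$. Then (1) with $g=1$ gives $\delta(u_jb,\pi_j(b))<2\varepsilon$ for $j>i$.

*(c) The sequence $(u_j^{-1})$ is $\delta$-Cauchy.* Given $\varepsilon>0$, choose $i$ with $b_i=1$ and $1/N_i<\varepsilon$, and put $v=\pi_i^{-1}(1)$. By (1), $\delta(1,\pi_j(v))<\varepsilon$ for $j>i$. By (b), it follows that $\delta(u_j^{-1},v)=\delta(1,u_jv)<2\varepsilon$ for large $j$.

By (a) and (c), $u_j$ converges to some $u\in H$. By (b), $\pi_j(b)\to ub$ for all $b\in D$.

Now fix $n,k$ and $b\in D$, and put $s=z_{n,k}(b)$ and $s'=z'_{n,k}(ub)$. We have $|P^{z'}_j(\pi_j(b))-P^z_j(b)|\le r$ for all $j$. Passing to the limit along the indices with $(n_j,k_j,q_j)=(n,k,q)$ gives
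$$|\min(c,s'\ominus q)-\min(c,s\ominus q)|\le r$$
for all rational $q\ge0$, and hence for all real $q\ge0$. For $q=\min(s,s')$, this reads $\min(c,|s-s'|)\le r$. As $r<c$, we get $|s-s'|\le r$. Since $D$ is dense, $e(uz,z')\le r$. ∎

*Proof of Theorem 5.1.* Let $\rho_{G,d}$ be LSC. Replacing $G$ by $G\times\mathbb R$, with $\mathbb R$ acting trivially, we may assume that $G$ is not discrete. Apply Theorem 4.2 with $H=G$ to the functions from Theorem 3.2(1). Since $d$ is invariant, items (2) and (3) give $e(\Phi(x),\Phi(y))=d(x,y)$. By item (1), $\Phi$ is an isometric reduction of $\rho_{G,d}$ to $\rho_{H,e}$.

For $z\in Z_H$, let $M(z)$ be the disjoint union of the spaces $M_{4^m}(z)$ for $m\in\mathbb N$. Place each point of the $m$-th summand at distance $13\cdot4^m$ from each point of the earlier summands. This defines a metric, because in a triangle that meets several summands the two longest sides are equal. We claim that the infimum of the distortions of correspondences between $M(z)$ and $M(z')$ is $\rho_{H,e}(z,z')$.

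If $\rho_{H,e}(z,z')<r<\infty$, then the union of the bijections from Lemma 5.3 has distortion at most $r$.

Conversely, suppose that a correspondence has finite distortion $r$, and choose $c=4^m>r$. In both spaces, the distances that lie in $(5c,12c)$ are exactly those between distinct points of the $m$-th summand. All other distances are at most $13c/4$ or at least $13c$. Each point of the $m$-th summand has a second point at distance in $[6c,11c]$, so it corresponds only to points of the $m$-th summand of the other space. The correspondence thus restricts to one between $M_c(z)$ and $M_c(z')$. Lemma 5.4 gives $\rho_{H,e}(z,z')\le r$, which proves the claim.

The underlying set of $M(z)$ is countably infinite and does not depend on $z$, and each distance depends continuously on $z$. Enumerating this set and doubling the metric gives a continuous isometric reduction of $\rho_{H,e}$ to $\rho_{GH}$. ∎

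Together with Lemma 2.1, this characterizes the pseudometrics below $\rho_{GH}$.

**Corollary 5.5.** *An analytic pseudometric is isometrically (respectively, uniformly) reducible to $\rho_{GH}$ iff it is isometrically (respectively, uniformly) reducible to an LSC orbit pseudometric.*

**Example 5.6.**

1. As in [CDK22], code infinite-dimensional separable Banach spaces by norms on the space $V$ of finitely supported rational sequences. It is shown there that the Banach–Mazur distance $\inf_T\log(\|T\|\,\|T^{-1}\|)$ can be computed using only isomorphisms with $T(V)=V$. It is therefore the orbit pseudometric of the Polish group $GL(V)\le\mathrm{Sym}(V)$ for
$$d(\mu,\nu)=\sup_{v,w\ne0}\Bigl|\log\frac{\mu(v)}{\mu(w)}-\log\frac{\nu(v)}{\nu(w)}\Bigr| .$$
So the uniform reduction of this distance to $\rho_{GH}$ from [CDK22] can be replaced by an isometric one.
2. The operator norm is lower semicontinuous on the unit ball of $B(\ell^2)$ with the weak operator topology. Hence the distance $\inf_U\|USU^*-T\|$ between unitary orbits of contractions is isometrically reducible to $\rho_{GH}$.

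## 6. The Earring Ultrametric

We now show that completeness cannot take the place of lower semicontinuity. A complete metric controls infinite products of small moves indexed by $\mathbb N$. A reduction to $\rho_{GH}$ turns out to control suitable products indexed by $\mathbb Q$ as well. The Hawaiian earring group is free enough to tell these apart.

A *word* is a countable linear order whose elements, the *positions*, are labelled by letters $a_n^{\pm1}$ ($n\in\mathbb N$), with each letter used finitely often. Words are taken up to isomorphism. Let $W|n$ be the finite word obtained from $W$ by deleting all letters of index greater than $n$. For each $n$, fix an embedding $\iota_n$ of the free group on $a_1,\dots,a_n$ into $SO(3)$. Put
$$K=SO(3)^{\mathbb N},\qquad[W]=(\iota_n(W|n))_{n\in\mathbb N}\in K .$$
Concatenation of words corresponds to multiplication in the compact group $K$, and the elements $[W]$ form a copy of the Hawaiian earring group.

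A word is *reduced* if no nonempty convex subword $C$ has $[C]=1$. We use two standard facts [Eda92, CC00]; see [Cor25, Lemma 2.1] for this formulation.

- **(W1)** For every word $W$ there is a unique reduced word $V$ with $[V]=[W]$, called its *reduced form*.
- **(W2)** If $W$ and $U$ are reduced, then the reduced form of $WU$ is an initial segment of $W$ followed by a final segment of $U$.

If $W$ uses only letters of index at least $m$, then so does its reduced form. This follows by applying (W1) to the smaller alphabet and using uniqueness.

**Definition 6.1.** Order $\mathbb Q\times\mathbb Z$ lexicographically. A word is *sparse* if no convex set of positions is isomorphic to $\mathbb Q\times\mathbb Z$. Let $S_m\subseteq K$ be the set of all $[W]$ where $W$ is reduced, is sparse, and uses only letters of index at least $m$.

**Lemma 6.2.** *The sets $S_m$ form a decreasing sequence of subgroups of $K$ with trivial intersection.*

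*Proof.* Convex subwords of sparse words are sparse. So are inverses, since $\mathbb Q\times\mathbb Z$ is isomorphic to its reverse. Every nonempty initial segment of $\mathbb Q\times\mathbb Z$ contains a convex copy of $\mathbb Q\times\mathbb Z$. Hence a concatenation of two sparse words is sparse, and $S_m$ is a subgroup by (W2). The first $m-1$ coordinates of an element of $S_m$ are trivial, so the intersection is trivial. ∎

**Definition 6.3.** The *earring ultrametric* on $K$ is
$$d_S(x,y)=\inf\bigl(\{1\}\cup\{2^{-m}\mid x^{-1}y\in S_m\}\bigr).$$

If $d_S(x,y)\le2^{-m}$, then $x$ and $y$ agree in their first $m-1$ coordinates. So $d_S$ refines the topology of $K$.

**Theorem 6.4.** *The ultrametric $d_S$ is Borel and complete, and hence is a CTR orbit pseudometric for the trivial group. It is not uniformly reducible to $\rho_{GH}$.*

We prove the assertions in turn.

**Completeness**

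**Lemma 6.5.** *The ultrametric $d_S$ is complete.*

*Proof.* After passing to a subsequence, a Cauchy sequence satisfies $x_n^{-1}x_{n+1}\in S_n$ for all $n$. Let $U_n$ be the reduced word with $[U_n]=x_n^{-1}x_{n+1}$. The letter $a_k^{\pm1}$ occurs in $U_n$ only for $n\le k$, so the concatenation $U_mU_{m+1}\cdots$ is a word. Its reduced form $V_m$ uses only letters of index at least $m$. We show that $V_m$ is sparse.

Suppose that $I$ is a convex copy of $\mathbb Q\times\mathbb Z$ in $V_m$. Pick $p\in I$, and let $n\ge m$ be the index of its letter. The reduced form $P$ of $U_m\cdots U_n$ is sparse by Lemma 6.2. By (W2), $V_m$ is an initial segment of $P$ followed by a final segment of $V_{n+1}$. All letters of $V_{n+1}$ have index greater than $n$, so $p$ lies in the first part. The initial segment of $I$ ending at $p$ is then convex in $P$ and contains a convex copy of $\mathbb Q\times\mathbb Z$. This is a contradiction.

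Thus $[V_m]\in S_m$. Since $[V_m]=[U_m][V_{m+1}]$, the point $x=x_m[V_m]$ does not depend on $m$, and $d_S(x_m,x)\le2^{-m}$. ∎

**Measurability**

**Lemma 6.6.** *Each $S_m$ is Borel, and hence so is $d_S$.*

*Proof.* A word $W$ is determined by the sequence $(W|n)_n$. The sequences that arise form a closed subset $\mathcal W$ of a countable product of countable discrete spaces. Name a position $(n,k)$ if it is the $k$-th from the left that carries $a_n^{\pm1}$. Then the set of positions, their order, their labels and $[W]$ all depend continuously on $W\in\mathcal W$.

Fix $p\in\mathbb N^2$. Consider the pairs $(W,C)\in\mathcal W\times2^{\mathbb N^2}$ such that $C$ is a convex set of positions of $W$ with $p\in C$ and $[C]=1$. They form a closed set, and its projection to $\mathcal W$ is closed by compactness of $2^{\mathbb N^2}$. Taking the union over $p$, we see that the non-reduced words form an $F_\sigma$ set.

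A word fails to be sparse iff it has positions $p<q$ such that the interval $[p,q]$ has order type $\omega+(\mathbb Q\times\mathbb Z)+\omega^*$. This condition is Borel, as isomorphism classes are Borel. By (W1), $S_m$ is therefore an injective continuous image of a Borel set. ∎

**Densely Ordered Products**

The next lemma is the obstruction to reducibility. It applies to any compact metrizable group $K$.

**Lemma 6.7.** *Let $\rho_{G,d}$ be an LSC orbit pseudometric for a continuous action on $Y$, and let $f\colon K\to Y$ be Borel. For $i\in\mathbb N$, let $T_i\subseteq K$ be uncountable and let $\varepsilon_i>0$ satisfy*
$$\rho_{G,d}(f(x),f(xt))<\varepsilon_i\qquad(x\in K,\ t\in T_i).$$
*Let $\prec$ be a linear order on $\mathbb N$. Then there are $s_i\ne t_i$ in $T_i$ with the following property. The products of $s_1^{-1}t_1,\dots,s_n^{-1}t_n$, arranged in the order $\prec$, converge to some $w\in K$, and*
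$$\rho_{G,d}(f(x),f(xw))\le2\sum_i\varepsilon_i\qquad\text{for Haar almost all }x .$$

*Proof.* For a Polish space $E$, let $L^0(K,E)$ be the Polish space of Haar measurable maps $K\to E$, modulo null sets, under convergence in measure. The space $L^0(K,G)$ is a Polish group [Moo76]. Right translation $K\times L^0(K,E)\to L^0(K,E)$ is jointly continuous. Indeed, translations are isometries for the usual metric, and continuity in the translation parameter follows by approximation with simple functions.

Consequently $\Gamma=K\times L^0(K,G)$ is a Polish group under
$$(t,c)(t',c')=\bigl(tt',\;x\mapsto c'(xt)\,c(x)\bigr).$$
Define a length on $\Gamma$ by
$$\|(t,c)\|=\operatorname*{ess\,sup}_{x\in K}\;d\bigl(c(x)f(x),\,f(xt)\bigr).$$
Invariance of $d$ and of Haar measure gives $\|\gamma\gamma'\|\le\|\gamma\|+\|\gamma'\|$ and $\|\gamma^{-1}\|=\|\gamma\|$.

The length is lower semicontinuous. To see this, let $(t_n,c_n)\to(t,c)$ with all lengths at most $r$. Along a subsequence, $c_n(x)\to c(x)$ and $f(xt_n)\to f(xt)$ for almost all $x$. Continuity of the action and lower semicontinuity of $d$ then give $\|(t,c)\|\le r$.

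Fix $i$. For each $t\in T_i$, measurable selection gives $c$ with $d(c(x)f(x),f(xt))<\varepsilon_i$ for all $x$. So $\gamma_t=(t,c)$ has length at most $\varepsilon_i$. The set $\{\gamma_t\mid t\in T_i\}$ is uncountable, so it has a non-isolated point. Hence there are elements $\gamma_s^{-1}\gamma_t$, with $s\ne t$ in $T_i$, arbitrarily close to the identity of $\Gamma$. They have length at most $2\varepsilon_i$.

We now choose such elements $\beta_i=\gamma_{s_i}^{-1}\gamma_{t_i}$ recursively. Let $\Pi_n$ be the product of $\beta_1,\dots,\beta_n$ in the order $\prec$. Then $\Pi_{n-1}=AB$ and $\Pi_n=A\beta_nB$, where $A$ and $B$ depend only on earlier choices. We can therefore choose $\beta_n$ so that $\Pi_n$ is within $2^{-n}$ of $\Pi_{n-1}$ in a fixed complete metric on $\Gamma$.

The limit $(w,c)$ of the $\Pi_n$ has length at most $2\sum_i\varepsilon_i$. The projection $\Gamma\to K$ is a continuous homomorphism, so $w$ is as required. ∎

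*Proof of Theorem 6.4.* It remains to exclude a uniform reduction to $\rho_{GH}$. By Lemma 2.1, such a reduction would give a uniform reduction $f$ of $d_S$ to an LSC orbit pseudometric $\rho$ of a continuous action. Choose $\eta>0$ such that $\rho(f(x),f(y))<\eta$ implies $d_S(x,y)<1$. Choose $\varepsilon_i>0$ with $2\sum_i\varepsilon_i<\eta$. Finally, choose $m_i$ such that $d_S(x,y)\le2^{-m_i}$ implies $\rho(f(x),f(y))<\varepsilon_i$.

Take pairwise disjoint infinite sets $J_i$ of integers with $\min J_i\ge m_i$. If $J_i=\{j_1<j_2<\cdots\}$, put
$$T_i=\bigl\{[a_{j_1}^{\alpha_1}a_{j_2}^{\alpha_2}\cdots]\;\big|\;\alpha\in\{\pm1\}^{\mathbb N}\bigr\}.$$
These words are reduced and sparse, so $T_i$ is an uncountable subset of $S_{m_i}$. Apply Lemma 6.7 with an order $\prec$ isomorphic to $\mathbb Q$. We obtain $s_i$, $t_i$ and $w$ with $\rho(f(x),f(xw))<\eta$ for some $x$. By the choice of $\eta$, this means that $w\in S_1$.

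Suppose that $s_i$ and $t_i$ are given by sign sequences $\alpha$ and $\alpha'$ that first differ at $l$. Then $s_i^{-1}t_i=[V_i]$ for the word
$$V_i=\cdots a_{j_{l+2}}^{-\alpha_{l+2}}\,a_{j_{l+1}}^{-\alpha_{l+1}}\;a_{j_l}^{\alpha'_l}\,a_{j_l}^{\alpha'_l}\;a_{j_{l+1}}^{\alpha'_{l+1}}\,a_{j_{l+2}}^{\alpha'_{l+2}}\cdots,$$
which has order type $\mathbb Z$. Let $V$ be the concatenation of the $V_i$ in the order $\prec$. This is a word, since the $J_i$ are disjoint, and it has order type $\mathbb Q\times\mathbb Z$. Each coordinate of $K$ involves only finitely many of the $V_i$, so $w=[V]$.

We check that $V$ is reduced. A nonempty convex subword $C$ meets some $V_i$ in a nonempty convex subword $C_i$. If $C_i$ contains one of the two middle positions, then $a_{j_l}$ has nonzero exponent sum in $C_i$. Otherwise $C_i$ lies in one half of $V_i$, and each generator occurring in it has exponent sum $\pm1$. These generators do not occur in the other blocks, so in both cases $[C]\ne1$.

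Thus the unique reduced word representing $w$ is $V$, which is not sparse. This contradicts $w\in S_1$. ∎

## 7. A Universal CTR Orbit Pseudometric

Although $\rho_{GH}$ does not fill this role, the class of CTR orbit pseudometrics has a top element.

**Theorem 7.1.** *There is a CTR orbit pseudometric $\rho^*$ such that $\min(1,\rho)$ is isometrically reducible to $\rho^*$ for every CTR orbit pseudometric $\rho$. In particular, every CTR orbit pseudometric is uniformly reducible to $\rho^*$.*

We first move all these pseudometrics to one action, and then parametrize the possible metrics. Fix a Polish group $H$ that contains every Polish group as a closed subgroup. Write $Z=Z_H$ and $e_1=\min(1,e)$.

**Definition 7.2.** A metric $d$ on $Z$ is *admissible* if it is analytic, $H$-invariant and complete, and satisfies $e_1\le d\le1$.

An admissible metric refines the topology of $Z$, since $e_1$ does.

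**Lemma 7.3.** *For every CTR orbit pseudometric $\rho_{G,d}$, there is an admissible $d'$ such that $\min(1,\rho_{G,d})$ is isometrically reducible to $\rho_{H,d'}$.*

*Proof.* We may assume that $d\le1$ and that $G$ is a closed subgroup of $H$. Apply Theorem 4.2 to the functions from Theorem 3.2(2). The resulting map $\Phi\colon X\to Z$ is injective by item (3) with $r=0$. By items (1) and (4), the set $h\Phi(X)$ depends only on the coset $hG$, and distinct cosets give disjoint sets. Put
$$d'(h\Phi(x),h\Phi(y))=d(x,y)\qquad(h\in H,\ x,y\in X),$$
and give distance $1$ to all other pairs of distinct points. This is well defined, because $\Phi$ is injective and equivariant and $d$ is $G$-invariant.

The space $(Z,d')$ is a disjoint union of copies of $(X,d)$ and singletons, at mutual distance $1$. So $d'$ is a complete metric. It is $H$-invariant by construction, and $d'\ge e_1$ by item (2). For $0<r\le1$, the set $\{d'<r\}$ is the union of the diagonal and a Borel image of $H\times\{d<r\}$, so $d'$ is analytic.

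Finally, $d'(h\Phi(x),\Phi(y))$ equals $d(hx,y)$ for $h\in G$ and equals $1$ otherwise. Hence $\Phi$ is an isometric reduction. ∎

To parametrize admissible metrics, we describe them by closure rules. Let
$$\Omega=\{(z,z',q)\in Z\times Z\times\mathbb Q_{>0}\mid e_1(z,z')\le q\}.$$
This is a Polish space when $\mathbb Q_{>0}$ is taken discrete. For $A\subseteq\Omega$, let $C(A)$ consist of $A$ together with the following triples:

- **(C1)** all $(z,z,q)$, and all $(z,z',q)$ with $q\ge1$;
- **(C2)** $(hz',hz,q)$, whenever $(z,z',q)\in A$ and $h\in H$;
- **(C3)** $(z,z'',q+q')$, whenever $(z,z',q),(z',z'',q')\in A$;
- **(C4)** $(z_1,z,q)$, whenever $(z_n,z_{n+1},q_n)\in A$ for all $n$, $\sum_nq_n\le q$, and $z_n\to z$ in the topology of $Z$.

We have $C(A)\subseteq\Omega$, since $e_1$ is an invariant lower semicontinuous metric bounded by $1$. Call $A$ *saturated* if $C(A)=A$, and put $d_A(z,z')=\inf\{q\mid(z,z',q)\in A\}$.

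**Lemma 7.4.** *The admissible metrics are exactly the functions $d_A$ with $A$ analytic and saturated.*

*Proof.* Let $A$ be analytic and saturated. By (C1)–(C3), $d_A$ is an analytic invariant pseudometric bounded by $1$. Since $A\subseteq\Omega$, we have $d_A\ge e_1$. A $d_A$-Cauchy sequence has a subsequence with $(z_n,z_{n+1},q_n)\in A$ for some $q_n<2^{-n}$. This subsequence is $e$-Cauchy, so it converges in $Z$ to some $z$. Applying (C4) to its tails gives $d_A(z_n,z)\le2^{1-n}$. So $d_A$ is complete.

Conversely, let $d$ be admissible, and put $A=\{(z,z',q)\mid d(z,z')\le q\}$. Then $A$ is an analytic subset of $\Omega$ with $d_A=d$, and it is closed under (C1)–(C3). In the situation of (C4), the sequence $(z_n)$ is $d$-Cauchy. Its $d$-limit is $z$, because $d$ refines the topology. Hence $d(z_1,z)\le\sum_nq_n\le q$. ∎

Rule (C4) has infinitely many premises, so iterating $C$ along $\mathbb N$ need not produce a saturated set. We avoid this difficulty by also closing upwards along a rank, which forces the iteration to stop after finitely many steps.

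**Lemma 7.5.** *There is an analytic set $A\subseteq\mathcal N\times\Omega$ whose sections $A_\alpha$ are exactly the saturated analytic subsets of $\Omega$.*

*Proof.* Let $U\subseteq\mathcal N\times\Omega$ be a universal analytic set, with a rank $\mathrm{rk}$ as in Section 2. Define $A^1=U$ and
$$A^{n+1}=\{(\alpha,p)\mid\exists p'\in C(A^n_\alpha).\ \mathrm{rk}(\alpha,p')\le\mathrm{rk}(\alpha,p)\}.$$
The rules involve only countable conjunctions, Borel conditions, and existential quantifiers over Polish spaces. By induction, every $A^n$ is analytic, and hence so is $A=\bigcup_nA^n$.

Fix $\alpha$. We have $A^n_\alpha\subseteq C(A^n_\alpha)\subseteq A^{n+1}_\alpha$. For $n\ge2$, the set $A^n_\alpha$ is nonempty and upward closed in rank. So it equals $\{p\mid\mathrm{rk}(\alpha,p)\ge\theta_n\}$, where $\theta_n$ is the least rank of its elements. The ordinals $\theta_n$ are non-increasing, hence eventually constant. For large $n$ we thus have $A_\alpha=A^n_\alpha=A^{n+1}_\alpha$, and this set is saturated.

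Conversely, let $B\subseteq\Omega$ be saturated and analytic, and choose $\alpha$ with $U_\alpha=B$. Then $C(U_\alpha)=U_\alpha=\{p\mid\mathrm{rk}(\alpha,p)=\omega_1\}$, so $A^2_\alpha=U_\alpha$. By induction, $A_\alpha=B$. ∎

*Proof of Theorem 7.1.* Take $A$ from Lemma 7.5. Let $H$ act on $\mathcal N\times Z$ through the second coordinate, and put
$$d^*((\alpha,z),(\alpha',z'))=\begin{cases}d_{A_\alpha}(z,z')&\text{if }\alpha=\alpha',\\1&\text{otherwise.}\end{cases}$$
The action is continuous, and $d^*$ is analytic because $A$ is. By Lemma 7.4, each $d_{A_\alpha}$ is admissible. So $d^*$ is an invariant complete metric refining the product topology, and $\rho^*=\rho_{H,d^*}$ is CTR.

By Lemmas 7.4 and 7.5, every admissible $d'$ equals $d_{A_\alpha}$ for some $\alpha$. The map $z\mapsto(\alpha,z)$ is then an isometric reduction of $\rho_{H,d'}$ to $\rho^*$. Lemma 7.3 completes the proof. ∎

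Combining Lemma 2.1 with Theorems 6.4 and 7.1, we obtain the position of $\rho_{GH}$ in this class.

**Corollary 7.6.** *The distance $\rho_{GH}$ is uniformly reducible to $\rho^*$, but $\rho^*$ is not uniformly reducible to $\rho_{GH}$.*

## 8. Conclusions

The universality of isometry among orbit equivalence relations has an exact quantitative counterpart: the pseudometrics isometrically reducible to the Gromov–Hausdorff distance are precisely those isometrically reducible to an LSC orbit pseudometric. Continuous pseudometrics are not needed for this, since nonexpansive Borel functions can be produced by separation and then regularized along the group.

The CTR orbit pseudometrics reach strictly higher. They have a universal element, but the earring ultrametric shows that it lies strictly above the Gromov–Hausdorff distance. Lemma 6.7 gives a necessary condition for reducibility to $\rho_{GH}$ in terms of densely ordered products. We do not know whether a condition of this kind characterizes the CTR orbit pseudometrics that are reducible to it.
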